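\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{{\mathbb C}}
\newcommand{\nR}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\iu}{{\mathrm i}}
\newcommand{\kip}{[\,\cdot\,,\cdot\,]}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

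\begin{document}

\title[On the inverse spectral problem]{On the inverse spectral problem for generalized Nevanlinna pairs of matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized Nevanlinna pairs of $d\times d$ matrix functions are exactly the Weyl coefficients of canonical systems with finitely many singular points, at which the interface conditions depend polynomially on the eigenvalue parameter. The singularities which can occur are characterized by one condition on the Hamiltonian. For monodromy matrices the corresponding factorization theorem holds in size $2$ and fails in every larger size.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $\bP(z)=\bigl[M(z)\ \ N(z)\bigr]$ be a $d\times 2d$ matrix function which is meromorphic on $\nC\setminus\nR$ and has rank $d$ outside a discrete set. It is a {\em generalized Nevanlinna pair} if $M(z)N(z^*)^*=N(z)M(z^*)^*$ and the kernel
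\[
K_{\bP}(z,w)=\frac{M(z)N(w)^*-N(z)M(w)^*}{z-w^*}
\]
has a finite number $\ind\bP$ of negative squares. \'Curgus and Dijksma \cite{cd} characterized the reproducing kernel spaces of polynomial pairs, which occur in boundary conditions depending polynomially on the eigenvalue parameter. In this paper we show that polynomial conditions, placed at the singular points of a canonical system, produce all generalized Nevanlinna pairs.

Let $J\neq\pm I$ be an $m\times m$ matrix with $J=J^*=J^{-1}$. Whenever pairs are involved we take $m=2d$ and
\[
J=\begin{bmatrix}0&-\iu I_d\\ \iu I_d&0\end{bmatrix}.
\]
By $\cG$ we denote the group of entire $m\times m$ matrix functions $W$ with $W(0)=I$ and $W(z)JW(z^*)^*=J$. For $W\in\cG$ the number, possibly infinite, of negative squares of
\[
K_W(z,w)=\frac{W(z)JW(w)^*-J}{\iu(z-w^*)}
\]
is denoted by $\ind W$. If $W$ is a polynomial, then $K_W$ is a full polynomial Nevanlinna kernel in the sense of \cite{cd}.

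A {\em Hamiltonian} is a locally integrable $m\times m$ matrix function $H(t)\geq0$ on an interval. Its {\em canonical system} is the equation for rows
\begin{equation}\label{eqcs}
y'(t,z)=\iu z\,y(t,z)H(t)J .
\end{equation}
Let $\sigma$ be an endpoint and $a$ a point of the interval. We call a row function $y$ {\em square integrable at} $\sigma$ if $yHy^*$ is integrable near $\sigma$. Set
\begin{equation}\label{eqZ}
Z_0(t)=I,\qquad Z_{k+1}(t)=\iu\int_a^tZ_k(s)H(s)J\,ds .
\end{equation}
The {\em order of $H$ at} $\sigma$ is the dimension of the linear span of the rows of $Z_0,Z_1,\ldots$ modulo the functions which are square integrable at $\sigma$. It is $0$ if and only if $H$ is integrable near $\sigma$. If it is finite, then by Theorem~\ref{torder} below there are polynomials $P_t\in\cG$ of bounded degree such that every solution has a {\em regularized boundary value}
\[
y(\sigma,z)=\lim_{t\to\sigma}y(t,z)P_t(z),
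\]
and this value determines the solution. Another choice of the $P_t$ multiplies it by a polynomial in $\cG$.

A {\em canonical system with singularities} on $[0,L]$ or $[0,\infty)$ consists of
\begin{enumerate}[(a)]
\item finitely many interior points $\sigma_1<\cdots<\sigma_n$,
\item a Hamiltonian on their complement which has finite orders $r_j^-$ and $r_j^+$ on the two sides of each $\sigma_j$, and
\item interface conditions $y(\sigma_j+,z)=y(\sigma_j-,z)\Pi_j(z)$, in which the $\Pi_j\in\cG$ are polynomials.
\end{enumerate}
Its {\em matrizant} $W_t(z)$ is the matrix solution with $W_0=I$. On $[0,L]$ we call $W_L$ the {\em monodromy matrix}. A system of size $2d$ on $[0,\infty)$ is in the {\em limit point case} if for each nonreal $z$ the solutions which are square integrable at $\infty$ form a space of dimension $d$. Its {\em Weyl coefficient} is then a meromorphic $d\times2d$ matrix function whose rows, outside a discrete set, form a basis of the initial values of these solutions. It is unique up to a left factor.

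Our main result is the following inverse spectral theorem. Its proof occupies Section~\ref{s4}.

\begin{theorem}\label{tmain}
A $d\times 2d$ matrix function $\bP$ is a generalized Nevanlinna pair if and only if it is the Weyl coefficient of a canonical system with singularities on $[0,\infty)$ in the limit point case. If $\ind\bP=\kappa$, the system can be chosen such that
\[
\ind W_t+\ind(\bP W_t)=\kappa\quad\text{for all } t\notin\{\sigma_1,\ldots,\sigma_n\}
\]
and
\begin{equation}\label{eqcount}
\sum_{j=1}^n\max\{1,r_j^-,r_j^+\}\leq\kappa .
\end{equation}
\end{theorem}

For $d=1$ and $\kappa=0$ this is due to de~Branges \cite{db}, who also studied the vector valued definite case in \cite{db2}. For $d=1$ and $\kappa>0$ the direct and inverse problems were solved by Kaltenb\"ack and Woracek in the series of papers \cite{kw}, with a different description of the singularities. Regularized boundary values for $d=1$ were studied by M.~Langer and Woracek \cite{lw}. Earlier, Krein and H.~Langer \cite{kl} found singular points in the systems associated with indefinite accelerants. For $d\geq2$ and $\kappa>0$, Rovnyak and Sakhnovich \cite{rs} solved inverse problems in certain cases by means of operator identities. To our knowledge no theorem covering all pairs was available.

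We do not assert that the Hamiltonian is unique. For $d\geq2$ it is not, even if $\kappa=0$: in a direct sum of two systems the variable can be changed in one summand only.

\subsection{}
The next theorem shows that finite order is exactly the right condition, and that the order counts the negative squares needed to pass the singularity. It is proved in Section~\ref{s3}. The version for left endpoints follows by the substitution $(t,z)\mapsto(-t,-z)$.

\begin{theorem}\label{torder}
Let $H$ be a Hamiltonian on $[a,\sigma)$ of order $r$ at $\sigma$, and let $W_t$ be the matrix solution of \eqref{eqcs} with $W_a=I$. The following statements are equivalent:
\begin{enumerate}[{\rm (A)}]
\item $r<\infty$.
\item There are polynomials $P_t\in\cG$ of bounded degree such that $W_tP_t$ converges locally uniformly as $t\to\sigma$.
\item There is a $U\in\cG$ with $\sup_t\ind(W_t^{-1}U)<\infty$.
\end{enumerate}
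In this case
\begin{equation}\label{eqmin}
r=\min_{U\in\cG}\ \sup_{t}\ \ind(W_t^{-1}U).
\end{equation}
The limit in {\rm (B)} has finitely many negative squares and is unique up to multiplication from the right by a polynomial in $\cG$.
\end{theorem}

For real $2\times2$ Hamiltonians the admissible singularities are described in \cite[Parts IV--VI]{kw} by three conditions: integrability in one direction, a Hilbert--Schmidt condition, and square integrability of an iterated integral. Theorem~\ref{torder} needs one condition and holds in every size. That condition can be verified on finitely many $Z_k$, see Remark~\ref{rtest}.

\subsection{}
By a theorem of Potapov \cite{pot}, each $W\in\cG$ with $\ind W=0$ is a monodromy matrix, whatever its size. With negative squares the size matters.

\begin{theorem}\label{tmono}
\begin{enumerate}[{\rm (a)}]
\item If $m=2$, every $W\in\cG$ with $\ind W=\kappa<\infty$ is the monodromy matrix of a canonical system with singularities such that $\ind W_t+\ind(W_t^{-1}W)=\kappa$ for all nonsingular $t$.
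\item If $m\geq3$, there is a transcendental $W\in\cG$ with $\ind W=1$ and the following property. If $W=W'W''$ in $\cG$ and $\ind W'+\ind W''=1$, then the factor without negative squares is a polynomial of degree at most one. For this $W$ the conclusion of {\rm (a)} is false.
\end{enumerate}
\end{theorem}

Part (a) is essentially contained in \cite{kw}; we believe part (b) is new. It shows that Theorem~\ref{tmain} cannot be obtained by splitting off an arbitrary entire factor from $\bP$ and then factoring it further. The factor has to be chosen with care.

\subsection{}
In Section~\ref{s2} we collect facts about nodes and introduce our main tool, a rank one change of the inner product. For $m=2$ it is the known transformation which adds a point mass at $0$ to the spectral measure, see \cite{win} and \cite[Part II]{kw}; it is a form of double commutation \cite{gt}. From the scalar indefinite theory we use only Theorem~\ref{tscalar}. Section~\ref{s5} contains the proof of Theorem~\ref{tmono} and an example. For Pontryagin spaces and their reproducing kernels we refer to \cite{ikl} and \cite{adrs}.

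\section{Notation and basic objects}\label{s2}

\subsection{}
A vector $u\in\nC^m$ is {\em neutral} if $u^*Ju=0$. Since $J\neq\pm I$, the neutral vectors span $\nC^m$. We have
\begin{align}
K_{W'W''}(z,w)&=K_{W'}(z,w)+W'(z)K_{W''}(z,w)W'(w)^*,\label{eqprod}\\
K_{\bP}(z,w)&=\bP(z)K_W(z,w)\bP(w)^*+K_{\bP W}(z,w).\label{eqpair}
\end{align}
Hence $\ind$ is subadditive on $\cG$, and $\mu(W):=K_W(0,0)$ is additive. The index is lower semicontinuous under locally uniform convergence. A polynomial in $\cG$ of degree $n$ has index at most $mn$, and its inverse has degree $n$. The function $W(-z)^{-1}$ has the same index as $W(z)$.

For a matrizant we write $W_{s,t}=W_s^{-1}W_t$. If $H$ is integrable on $[s,t]$ and this interval contains no singular point, then
\begin{equation}\label{eqint}
K_{W_{s,t}}(z,w)=\int_s^tW_{s,x}(z)H(x)W_{s,x}(w)^*\,dx .
\end{equation}
Conversely, Potapov's theorem states that every $W\in\cG$ with $\ind W=0$ is the monodromy matrix of \eqref{eqcs} for an integrable Hamiltonian on a finite interval. For such $W$ and $\tau=|z|\tr\mu(W)$ it follows that
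\begin{equation}\label{eqest}
\|W(z)-I\|\leq e^\tau-1,\qquad \|W(z)-I-\iu z\mu(W)J\|\leq\tau^2e^\tau .
\end{equation}

\subsection{}
Let $\cK$ be a Hilbert space with a Hermitian form $\kip$ which differs from the inner product by a bounded form of finite rank. Let $V$ be a quasinilpotent operator on $\cK$ and let $C:\cK\to\nC^m$ be bounded. We call $(\cK,V,C)$ a {\em node} if
\begin{equation}\label{eqnode}
[Vf,g]-[f,Vg]=\iu\,(Cg)^*JCf,\qquad f,g\in\cK .
\end{equation}
The node is {\em observable} if $\bigcap_k\ker CV^k=\{0\}$, and {\em regular} if $\kip$ is nondegenerate. In the regular case $\cK$ is a Pontryagin space, and we denote adjoints by ${}^+$. The {\em characteristic function}
\[
W(z)=I+\iu zC(I-zV)^{-1}C^+J
\]
then belongs to $\cG$, and
\begin{equation}\label{eqker}
K_W(z,w)=C(I-zV)^{-1}(I-w^*V^+)^{-1}C^+ .
\end{equation}
Thus $\ind W$ is at most the negative index of $\cK$, with equality for observable nodes. The following facts are standard, see \cite{bro}, \cite{ad} and \cite{dd}. We write $R_\alpha f(z)=(f(z)-f(\alpha))/(z-\alpha)$.
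\begin{enumerate}[(N1)]
\item If $\ind W<\infty$, the reproducing kernel Pontryagin space $\cH(W)$ of $K_W$, with $V=R_0$ and $Cf=f(0)$, is an observable regular node with characteristic function $W$. Every other such node is isomorphic to it.
\item Let $\cM$ be a nondegenerate closed $V$-invariant subspace of a regular node. Then $\cM$ and $\cM^\perp$, with the compressions of $V$, are regular nodes, and $W$ is the product of their characteristic functions in this order. Any two regular nodes arise in this way from a node on their orthogonal sum.
\item If $H$ is integrable on $[a,b]$, the space $L^2(H)$ of columns, with
\[
Vf(s)=\iu J\int_s^bHf,\qquad Cf=\int_a^bHf,
\]
is a node, and $CV^kf=\int_a^bZ_kHf$. The functions supported in $[a,t]$ form an invariant subspace $\cM_t$ with characteristic function $W_{a,t}$.
\end{enumerate}

\begin{lemma}\label{lsplit}
Suppose the negative index of a regular node equals the index of its characteristic function. Then the node is the orthogonal sum of an observable node and a Hilbert space on which $V$ and $C$ vanish.
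\end{lemma}
\begin{proof}
By \eqref{eqker} the closed span of the ranges of the operators $(I-w^*V^+)^{-1}C^+$ contains a maximal negative subspace. Its orthogonal complement $\bigcap_k\ker CV^k$ is therefore a Hilbert space. This space is $V$-invariant, and $V^+=V$ on it by \eqref{eqnode}. So it reduces $V$, and there $V$ is self-adjoint and quasinilpotent, hence zero.
\end{proof}

\subsection{}
Let $u\neq0$ be neutral and $\gamma\in\nR\setminus\{0\}$. Given a node, set $\varphi=u^*JC$ and
\begin{equation}\label{eqstep}
[f,g]_1=[f,g]+\gamma\,\varphi(f)\varphi(g)^*,\qquad C_1=C-\iu\gamma\,u\,\varphi V .
\end{equation}
Since $u$ is neutral, \eqref{eqnode} holds for $\kip_1$, $V$ and $C_1$. We call this the {\em step} $(u,\gamma)$. As $u^*JC_1=\varphi$, it is undone by the step $(u,-\gamma)$. Steps preserve observability and commute with restriction to invariant subspaces.

Put $B_\gamma(z)=I-\iu\gamma uu^*J/z$. Then $B_\gamma^{-1}=B_{-\gamma}$ and $B_\gamma(z)JB_\gamma(z^*)^*=J$. For $W\in\cG$ let
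\[
\Lambda=1/\gamma+u^*J\mu(W)Ju .
\]
Suppose $\Lambda\neq0$. Inserting $W(z)=I+\iu z\mu(W)J+\cdots$ we see that $B_\gamma WB_{1/\Lambda}^{-1}$ has no pole at $0$. Hence there is a unique constant $J$-unitary matrix $S$ with
\[
T_\gamma W:=B_\gamma WB_{1/\Lambda}^{-1}S\in\cG .
\]
The map $T_\gamma$ is continuous where it is defined. It sends a polynomial to a polynomial of at most the same degree. By the additivity of $\mu$,
\begin{equation}\label{eqcocycle}
(T_\gamma W)^{-1}\,T_\gamma(WX)=S^{-1}(T_{1/\Lambda}X)S
\end{equation}
whenever the left hand side is defined.

\begin{lemma}\label{lstep}
Let $W$ be the characteristic function of a regular node.
\begin{enumerate}[{\rm (a)}]
\item The node \eqref{eqstep} is regular if and only if $\Lambda\neq0$. Its characteristic function is then $T_\gamma W$. In particular $\ind T_\gamma W\leq\ind W+1$.
\item If $n$ steps lead to a regular node with characteristic function $\widetilde W$, then $\widetilde W=BWB'$. Here $B$, $B'$ and their inverses are polynomials in $1/z$ of degree at most $n$, and $B$ depends only on the steps.
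\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Gram operator of $\kip_1$ is $I+\gamma\varphi^+\varphi$, and $\varphi\varphi^+=u^*J\mu(W)Ju$. So this operator is invertible if and only if $\Lambda\neq0$, with inverse $I-\varphi^+\varphi/\Lambda$. With $F(z)=C(I-zV)^{-1}$ we have
\[
C_1(I-zV)^{-1}=B_\gamma(z)\Bigl(F(z)+\frac{\iu\gamma}{z}u\varphi\Bigr),\qquad F(z)\varphi^+=\frac{W(z)u-u}{\iu z}.
\]
Substitution in \eqref{eqker} gives for the new node the kernel
\[
B_\gamma(z)\Bigl(K_W(z,w)+\frac{\gamma\,uu^*}{zw^*}-\frac{W(z)uu^*W(w)^*}{\Lambda\,zw^*}\Bigr)B_\gamma(w)^* .
\]
Since $K_{B_\gamma}(z,w)=\gamma uu^*/(zw^*)$ and $B_\gamma u=u$, formula \eqref{eqprod} shows that this is $K_{T_\gamma W}$. A function in $\cG$ is determined by its kernel. For the inequality, apply the step to the node $\cH(W)$.

(b) If the intermediate nodes are regular, this follows from (a). Otherwise we make them regular by arbitrarily small changes of the numbers $\gamma$. The final characteristic function and $B$ depend continuously on these numbers, and the degree of $B'$ stays bounded. So the formula persists in the limit.
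\end{proof}

\section{Proof of Theorem~\ref{torder}}\label{s3}

\begin{proof}[Proof of Theorem~{\rm\ref{torder}}]
{\bf (i)} Assume (B) and let $U$ be the limit. Then $W_t^{-1}U=\lim_{s\to\sigma}W_{t,s}P_s$ has index at most $\sup_s\ind P_s<\infty$. This proves (C), and for $t=a$ it gives $\ind U<\infty$. If also $W_t\widetilde P_t\to\widetilde U$, then $U^{-1}\widetilde U=\lim P_t^{-1}\widetilde P_t$ is a polynomial.

\medskip
\noindent{\bf (ii)} Assume $\ind(W_t^{-1}U)\leq\kappa$ for all $t$. We show that $r\leq\kappa$. By \eqref{eqprod} the kernel $K_U-K_{W_t}$ has at most $\kappa$ negative squares. Hence every finite section of the block matrix of its Taylor coefficients at $(0,0)$ has at most $\kappa$ negative eigenvalues. Since $W_t(z)=\sum_kz^kZ_k(t)$, the Taylor coefficients of $K_{W_t}$ are $\int_a^tZ_jHZ_k^*$.

Let $y_1,\ldots,y_\rho$ be linear combinations of rows of the $Z_k$ which are independent modulo square integrable functions. By the above there is a constant matrix $A$ such that
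\[
A-\Bigl[\int_a^ty_jHy_k^*\Bigr]_{j,k=1}^\rho
\]
has at most $\kappa$ negative eigenvalues for all $t$. The quadratic form of the second matrix increases to $\infty$ at each point of the unit sphere, and so uniformly by Dini's theorem. Therefore $\rho\leq\kappa$.

\medskip
\noindent{\bf (iii)} Assume $r<\infty$. Let $\cX$ be the union of the spaces $\cM_t$, $t<\sigma$, from (N3), with the operators $V$ and $C_0=C$ and the inner product $\kip_0$ of $L^2(H)$. The functionals $\eta^*CV^k$, $\eta\in\nC^m$, span a space of dimension $r$ modulo the bounded functionals on $\cX$.

Suppose $\kip_{j-1}$ and $C_{j-1}$ have been defined and $C_{j-1}$ is unbounded with respect to $\kip_{j-1}$. Choose a neutral $u_j$ for which $\varphi_j=u_j^*JC_{j-1}$ is unbounded, and define $\kip_j$ and $C_j$ by the step $(u_j,1)$. Each $\varphi_j$ is a linear combination of functionals $\eta^*CV^k$ with $k<j$. The functionals $\varphi_1,\ldots,\varphi_{j-1}$ are $\kip_{j-1}$-bounded and $\varphi_j$ is not. So the $\varphi_j$ are independent modulo $\kip_0$-bounded functionals. Consequently the process stops after $n\leq r$ steps, and $C_n$ is bounded with respect to $\kip_n$.

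For each $j$ the spaces $\cM_t$ are Hilbert spaces under $\kip_j$. Let $W^{(j)}_t$ be their characteristic functions. By (N2), $\ind W^{(n)}_{s,t}=0$ for $s<t$. The increasing function $\mu(W^{(n)}_t)$ is bounded by $\|C_n\|^2$. By \eqref{eqest}, $W_t^{(n)}$ converges to some $U_n\in\cG$, and $\ind\bigl((W^{(n)}_t)^{-1}U_n\bigr)=0$.

\medskip
\noindent{\bf (iv)} We claim that for $j=n,n-1,\ldots,0$ there are $U_j\in\cG$ and polynomials $P^{(j)}_t\in\cG$ of bounded degree with
\begin{equation}\label{eqback}
W_t^{(j)}P_t^{(j)}\to U_j,\qquad \ind\bigl((W_t^{(j)})^{-1}U_j\bigr)\leq n-j .
\end{equation}
For $j=n$ this was just proved. Assume it for some $j\geq1$, and let $T=T_{-1}$ be formed with $u_j$. By Lemma~\ref{lstep}, $W_t^{(j-1)}=TW_t^{(j)}$.

We may assume that $TU_j$ is defined. If it is not, choose a neutral $v$ with $v^*Ju_j\neq0$, and multiply $U_j$ and $P_t^{(j)}$ from the right by $I+\iu zvv^*J$. This polynomial has index $0$, so \eqref{eqback} is preserved, while $\Lambda$ increases by $|v^*Ju_j|^2$.

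Set $U_{j-1}=TU_j$. By continuity $T(W_t^{(j)}P_t^{(j)})\to U_{j-1}$. Formula \eqref{eqcocycle} with $X=P_t^{(j)}$ shows that $T(W_t^{(j)}P_t^{(j)})$ is $W_t^{(j-1)}$ times a polynomial of bounded degree. The same formula with $X=(W^{(j)}_t)^{-1}U_j$ and Lemma~\ref{lstep}(a) give the index bound. This proves the claim.

For $j=0$ we obtain (B) and a $U$ with $\sup_t\ind(W_t^{-1}U)\leq n\leq r$. Together with (ii) this gives \eqref{eqmin}.
\end{proof}

\begin{remark}\label{rtest}
Suppose that for some $n$ the rows of $Z_0,\ldots,Z_n$ span a space of dimension at most $n$ modulo square integrable functions. Then the process in (iii) stops after at most $n$ steps, so the order is at most $n$. Note also that by \eqref{eqmin} the order does not depend on the point $a$ in \eqref{eqZ}.
\end{remark}

\section{Proof of Theorem~\ref{tmain}}\label{s4}

\subsection{}
We begin with a class of entire functions for which Potapov's theorem survives.

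\begin{proposition}\label{pchain}
Let $\cV$ be a subspace of $\nC^m$ with $J$-isotropic part $\cV_0$, such that the form induced on $\cV/\cV_0$ has signature $(1,1)$. Let $(\cK,V,C)$ be a regular node of negative index $\kappa$ with $\ran C\subseteq\cV$. Assume that
\begin{equation}\label{eqobs}
CV^kf\in\cV_0\ \text{ for all }k\geq0\quad\Rightarrow\quad f=0 .
\end{equation}
Then its characteristic function $W$ is the monodromy matrix of a canonical system with singularities which satisfies \eqref{eqcount} and $\ind W_t+\ind(W_t^{-1}W)=\kappa$.
\end{proposition}

\begin{proof}
For a neutral $u\in\cV\setminus\cV_0$, the vectors of $\cV$ which are $J$-orthogonal to $u$ form the neutral subspace $\nC u+\cV_0$. We use this twice.

\medskip
\noindent{\bf (i)} We show that $u$ can be chosen such that the functionals $u^*JCV^k$ separate the points of $\cK$. Their common kernel $\cN$ is $V$-invariant and $C\cN\subseteq\nC u+\cV_0$. By \eqref{eqnode}, $V$ is symmetric on $\cN$.

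Suppose $\cN\neq\{0\}$. Then $V$ has an eigenvector in $\cN$. Indeed, the isotropic part of $\cN$ is finite dimensional and invariant. If it is trivial, then either Pontryagin's invariant subspace theorem applies, or $\cN$ is a Hilbert space and $V=0$ on it. The eigenvalue is $0$, and by \eqref{eqobs} the image of the eigenvector under $C$ is a nonzero multiple of $u$ modulo $\cV_0$. But $C\ker V$ is neutral by \eqref{eqnode}. So $\cN\neq\{0\}$ for at most one of the infinitely many neutral lines in $\cV/\cV_0$.

\medskip
\noindent{\bf (ii)} Fix $u$ as in (i) and a neutral $v\in\cV$ with $v^*Ju=1$. Perform the steps $(u,\gamma),(v,\gamma),(u,\gamma),\ldots$ with $\gamma\geq1$. We claim that for suitable $n$ and $\gamma$ the first $n$ steps turn $\cK$ into a Hilbert space. The functionals used in these steps satisfy
\[
\varphi_1=u^*JC,\qquad \varphi_{k+1}=\varphi_{k-1}-\iu\gamma\varphi_kV,\quad\text{where } \varphi_0=v^*JC .
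\]
Hence $\psi_k:=(-\iu\gamma)^{1-k}\varphi_k\to\varphi_1V^{k-1}$ in norm as $\gamma\to\infty$.

Write $[f,f]=\|f\|^2-|\Psi f|^2$ with a Hilbert norm and a bounded $\Psi:\cK\to\nC^\kappa$. By (i) we can approximate $\Psi$ within $1/4$ by a map whose components are linear combinations of $\varphi_1,\ldots,\varphi_1V^{n-1}$. For large $\gamma$ the same combinations of $\psi_1,\ldots,\psi_n$ approximate $\Psi$ within $1/2$. Thus, with $c$ independent of $\gamma$,
\[
|\Psi f|^2\leq\tfrac12\|f\|^2+c\sum_{k=1}^n|\psi_kf|^2\leq\tfrac12\|f\|^2+\gamma\sum_{k=1}^n|\varphi_kf|^2
\]
once $\gamma\geq c$. This proves the claim.

\medskip
\noindent{\bf (iii)} By Potapov's theorem the characteristic function of the resulting node is the monodromy matrix of an integrable Hamiltonian $H^\circ$ on some $[0,L]$, with matrizant $W^\circ_t$. By (N1) and Lemma~\ref{lsplit}, $L^2(H^\circ)$ is the orthogonal sum of that node and a Hilbert space on which $V$ and $C$ vanish. We undo the $n$ steps on $L^2(H^\circ)$. This gives nodes with forms
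\[
[f,f]_j=\|f\|^2-|\Phi_jf|^2,\qquad \Phi_j=\sqrt\gamma\,(\varphi_{j+1},\ldots,\varphi_n)^\top,\qquad j=n,\ldots,0,
\]
and with operators $C_j$ whose ranges lie in $\cV$. The node with $j=0$ is regular, has negative index $\kappa$ and has characteristic function $W$.

Let $p_t$ be the orthogonal projection of $L^2(H^\circ)$ onto $\cM_t$. The matrix $\Gamma_j(t)=\Phi_jp_t\Phi_j^*$ is absolutely continuous and nondecreasing, and $\Gamma_j(0)=0$. The negative index of $\kip_j$ on $\cM_t$ is the number of eigenvalues of $\Gamma_j(t)$ greater than $1$. The form is degenerate on $\cM_t$ if and only if $1$ is an eigenvalue. So the set $E_j$ of such $t$ is a finite union of closed intervals, which may be points. The set $E_0$ lies in $(0,L)$. Across each of its components the negative index jumps by at least one, and the sum of the jumps is $\kappa$.

For $t\notin E_j$ let $W_t^{(j)}$ be the characteristic function of $\cM_t$ in the $j$-th node. By Lemma~\ref{lstep}(b),
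\begin{equation}\label{eqgauge}
W^{(j)}_t=B^{(j)}W^\circ_tB^{(j)}_t ,
\end{equation}
where the outer factors and their inverses are polynomials in $1/z$ of degree at most $n$. If $s<t$ lie in the same component of $[0,L]\setminus E_j$, then the $\kip_j$-orthogonal complement $\cM_t\ominus\cM_s$ is a Hilbert space.

\medskip
\noindent{\bf (iv)} Call a closed interval {\em short} if $W^\circ_{s,t}$ is a polynomial of degree at most one for all $s\leq t$ in it. We show by downward induction that each $E_j$ is covered by finitely many short intervals. The set $E_n$ is empty.

Let $\Delta$ be a component of $[0,L]\setminus E_j$, and let $u_j\in\{u,v\}$ be the vector of the $j$-th step. By Lemma~\ref{lstep}(a), $E_{j-1}\cap\Delta$ is the set on which the function $u_j^*J\mu(W_t^{(j)})Ju_j$ equals $1/\gamma$. This function is nondecreasing on $\Delta$, so the set is an interval or empty. For $s<t$ in it, $u_j^*JC_j$ vanishes on the Hilbert space $\cM_t\ominus\cM_s$. Therefore $C_j$ maps this space into the neutral subspace $\nC u_j+\cV_0$. By \eqref{eqnode} the compression of $V$ to it is self-adjoint, hence zero. So $W^{(j)}_{s,t}$ has degree at most one, and by \eqref{eqgauge} so has the entire function $W^\circ_{s,t}$. By continuity the closure of $E_{j-1}\cap\Delta$ is short. This completes the induction.

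In particular, $W^\circ_{a,b}$ is a polynomial for each component $[a,b]$ of $E_0$.

\medskip
\noindent{\bf (v)} Write $W_t=W_t^{(0)}$. By (N2) and subadditivity, $\ind W_t+\ind(W_t^{-1}W)=\kappa$ for $t\notin E_0$. On each component of $[0,L]\setminus E_0$ we have $\ind W_{s,t}=0$ for $s<t$. Moreover
\[
\mu(W_t)=C_0p_tC_0^*+C_0p_t\Phi_0^*\bigl(I-\Gamma_0(t)\bigr)^{-1}\Phi_0p_tC_0^*
\]
is locally absolutely continuous there. By \eqref{eqest}, $W_t$ solves \eqref{eqcs} with $H(t)=\frac{d}{dt}\mu(W_t)\geq0$.

Let $[a,b]$ be a component of $E_0$ and $\kappa'$ the jump across it. For $s<a$ and $t>b$ close to this component, $\ind W_{s,t}\leq\kappa'$. Applying Theorem~\ref{torder} on both sides, we find that $H$ has order at most $\kappa'$ at $a-$ and at $b+$, and that the limits
\[
U_-=\lim_{t\uparrow a}W_tP_t,\qquad U_+=\lim_{t\downarrow b}W_tP_t
\]
exist for suitable polynomials $P_t\in\cG$ of bounded degree. By \eqref{eqgauge} the Laurent polynomials $B_t^{(0)}P_t$ converge on $\nC\setminus\{0\}$ to
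\[
A_-=(B^{(0)}W_a^\circ)^{-1}U_-\qquad\text{and}\qquad A_+=(B^{(0)}W_b^\circ)^{-1}U_+ ,
\]
respectively. Their degrees, and those of their inverses, are bounded. So $A_\pm$ and $A_\pm^{-1}$ are Laurent polynomials. By (iv) the entire function
\[
\Pi=U_-^{-1}U_+=A_-^{-1}W^\circ_{a,b}A_+
\]
is a polynomial. Thus the rows of $W_t$ satisfy $y(b+,z)=y(a-,z)\Pi(z)$. It remains to contract each component of $E_0$ to a point.
\end{proof}

\subsection{}
If $\bP=[Q\ \ I_d]$, we write $K_Q$ and $\ind Q$ for $K_\bP$ and $\ind\bP$, and $\cL(Q)$ for the reproducing kernel Pontryagin space. For nonreal $\alpha$ at which $Q$ is holomorphic, $R_\alpha$ is bounded on $\cL(Q)$ and $R_\alpha^+=R_{\alpha^*}$, see \cite{dlls}. Also $R_\alpha(Q\xi)=K_Q(\cdot,\alpha^*)\xi$ for $\xi\in\nC^d$.

\begin{lemma}\label{lnorm}
For every generalized Nevanlinna pair $\bP$ there is a constant $J$-unitary matrix $S$ such that $\bP S=G\,[Q\ \ I_d]$, where $G$ is invertible outside a discrete set and $\cL(Q)$ contains no nonzero constant.
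\end{lemma}
\begin{proof}
The maximal neutral subspaces are Zariski dense among the $d$-dimensional subspaces of $\nC^{2d}$, and the $J$-unitary matrices act transitively on them. So we may first assume $\bP=[Q\ \ I_d]$. Let $\mathcal E=\{c\in\nC^{2d}:\bP c\in\cL(Q)\}$. For $c=(c_1,c_2)$ and $c'=(c_1',c_2')$ in $\mathcal E$, the identity $[R_\alpha\bP c,\bP c']=[\bP c,R_{\alpha^*}\bP c']$ reduces to $c_2'^*c_1=c_1'^*c_2$. Hence $\mathcal E$ is neutral and $\dim\mathcal E\leq d$.

Choose a maximal neutral subspace which meets $\mathcal E$ only in $0$ and on which $\bP(z)$ is injective at some point of each half-plane. Let $S$ map $\{0\}\oplus\nC^d$ onto it. Then $\bP S=G[\widetilde Q\ \ I_d]$, and multiplication by $G$ maps $\cL(\widetilde Q)$ onto $\cL(Q)$. If $c_2$ is a constant in $\cL(\widetilde Q)$, then $S(0,c_2)\in\mathcal E$, so $c_2=0$.
\end{proof}

The next lemma lifts a factor of a scalar compression of $Q$ to a factor of $Q$. Here $\cG_1$ is the group $\cG$ for $d=1$.

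\begin{lemma}\label{llift}
Suppose $\cL(Q)$ contains no nonzero constant. Let $\xi\in\nC^d$ be a unit vector and $q=\xi^*Q\xi$. Let $\omega\in\cG_1$ have finite index and satisfy
\[
\ind\bigl([q\ \ 1]\,\omega\bigr)=\ind q-\ind\omega .
\]
Then there is a node $(\cH(\omega),R_0,\mathbf C)$ to which Proposition~{\rm\ref{pchain}} applies and whose characteristic function $\Omega\in\cG$ satisfies
\[
\ind\Omega=\ind\omega,\qquad \ind\bigl([Q\ \ I_d]\,\Omega\bigr)=\ind Q-\ind\omega .
\]
For $F=(F_1,F_2)\in\cH(\omega)$ the function $\mathbf F(z)=\mathbf C(I-zR_0)^{-1}F$ has upper component $F_1\xi$. The map $\Theta F=[Q\ \ I_d]\mathbf F$ is bounded from $\cH(\omega)$ into $\cL(Q)$, and it is a contraction if $\ind Q=0$.
\end{lemma}
\begin{proof}
The indices in \eqref{eqpair} add up for $[q\ \ 1]$ and $\omega$. Therefore $\theta F=qF_1+F_2$ defines a bounded map from $\cH(\omega)$ into $\cL(q)$, see \cite[Theorems 1.5.5 and 1.5.7]{adrs}.

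Let $\fC$ be the closed span of the functions $K_Q(\cdot,w)\xi$ in $\cL(Q)$. It is $R_\alpha$-invariant. The map $g\mapsto\xi^*g$ sends $\fC$ onto $\cL(q)$ and preserves inner products. Its kernel $\cN$ is the isotropic part of $\fC$, which is finite dimensional. Fix $\alpha$, and on the closed space
\[
\cX=\bigl\{(F,g)\in\cH(\omega)\times\fC:\ \xi^*g=\theta F\bigr\}
\]
define the bounded operator
\[
A(F,g)=\bigl(R_\alpha F,\ R_\alpha g-F_1(\alpha)K_Q(\cdot,\alpha^*)\xi\bigr).
\]
The product rule for $R_\alpha$ shows that $A\cX\subseteq\cX$, and that $A$ acts as $R_\alpha$ on the functions $(F_1\xi,\,g-Q\xi F_1)$.

The subspace $\{0\}\times\cN$ is invariant, and $A$ is injective on it because $\cL(Q)$ contains no nonzero constant. On the quotient $\cH(\omega)$ the operator $A$ induces $R_\alpha$, which is quasinilpotent. Hence the Riesz subspace of $A$ at $0$ is the graph of a bounded operator $\Theta:\cH(\omega)\to\fC$ with $\xi^*\Theta=\theta$. The map
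\[
F\mapsto\mathbf F=(F_1\xi,\ \Theta F-Q\xi F_1)
\]
commutes with $R_\alpha$. So $\mathbf F(z)$ is the value at $\alpha$ of the image of $(I-(z-\alpha)R_\alpha)^{-1}F$ under this map. It follows that $\mathbf F$ extends to an entire function, and that the map commutes with $R_0=R_\alpha(I+\alpha R_\alpha)^{-1}$. Put $\mathbf CF=\mathbf F(0)$.

The range of $\mathbf C$ lies in $\cV=\nC\xi\oplus\nC^d$, whose isotropic part is $\cV_0=\{0\}\oplus\xi^\perp$. Modulo $\cV_0$ we have $\mathbf F=(F_1\xi,F_2\xi)$. Thus \eqref{eqnode} and \eqref{eqobs} are inherited from the node $\cH(\omega)$. In particular $\ind\Omega=\ind\omega$.

By \eqref{eqpair} and \eqref{eqker}, $\ind([Q\ \ I_d]\Omega)$ is the negative index of the form of $I-\Theta\Theta^+$ on $\cL(Q)$. We denote such indices by $\ind$ as well. The two Schur complements of $\left[\begin{smallmatrix}I&\Theta^+\\ \Theta&I\end{smallmatrix}\right]$ give
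\[
\ind\omega+\ind(I-\Theta\Theta^+)=\ind Q+\ind(I-\Theta^+\Theta).
\]
The same identity for $\theta$, together with the hypothesis, yields $\ind(I-\theta^+\theta)=0$. Since $\Theta^+\Theta=\theta^+\theta$, the remaining statements follow.
\end{proof}

We use two scalar results. Part (a) is de Branges' inverse theorem \cite{db}. Part (b) follows from \cite[Part II, Theorem 8.7]{kw} by taking a member of the maximal chain of $q$ beyond its last singularity. Our normalization differs from the one in these works by a constant $J$-unitary conjugation.

\begin{theorem}\label{tscalar}
Let $q$ be a scalar generalized Nevanlinna function.
\begin{enumerate}[{\rm (a)}]
\item If $\ind q=0$, then $[q\ \ 1]$ is the Weyl coefficient of a limit point system on $[0,\infty)$ without singularities. Its matrizant $\omega_t$ satisfies $\ind([q\ \ 1]\omega_t)=0$.
\item There is an $\omega\in\cG_1$ with $\ind\omega=\ind q$ and $\ind([q\ \ 1]\omega)=0$.
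\end{enumerate}
\end{theorem}

\subsection{}
We now prove the two implications of the main theorem.

\begin{proof}[Proof of the if statement in Theorem~{\rm\ref{tmain}}]
Fix $t_0>\sigma_n$. The matrizant $W_{t_0}$ is a finite product of functions of index $0$, of the polynomials $\Pi_j$, and of limits of the form $\lim W_{s,t}P_t$ or $\lim P_s^{-1}W_{s,t}$. Hence $\ind W_{t_0}<\infty$.

By \eqref{eqpair} the pairs $[0\ \ I_d]W_{t_0,t}^{-1}$, $t>t_0$, have index $0$. We normalize them from the left so that $M(z)\pm\iu N(z)=I_d$ for $\pm\im z>0$. They are then uniformly bounded, and a subsequence converges as $t\to\infty$ to a pair $\bP_0$ with $\ind(\bP_0W_{t_0,s})=0$ for all $s\geq t_0$. By \eqref{eqpair} and \eqref{eqint} the rows of $\bP_0W_{t_0,s}$ are square integrable at $\infty$. In the limit point case the Weyl coefficient is therefore $\bP_0W_{t_0}^{-1}$, up to a left factor. By \eqref{eqpair} its index is at most $\ind W_{t_0}$.
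\end{proof}

\begin{proof}[Proof of the only if statement in Theorem~{\rm\ref{tmain}}]
Replacing $W$ by $SWS^{-1}$, with $S$ constant and $J$-unitary, replaces $H$ by $SHS^*$ and preserves orders and indices. So Lemma~\ref{lnorm} may be applied at each stage.

\medskip
\noindent{\bf (i)} We remove the negative squares. Assume $\kappa>0$ and write $\bP S=G[Q\ \ I_d]$ as in Lemma~\ref{lnorm}. There is a unit vector $\xi$ with $\ind(\xi^*Q\xi)>0$, for otherwise $\im Q\geq0$ in the upper half-plane and $\kappa=0$. Apply Theorem~\ref{tscalar}(b) to $q=\xi^*Q\xi$, then Lemma~\ref{llift}, and then Proposition~\ref{pchain}. We obtain a system with singularities on a finite interval whose monodromy matrix $W=S\Omega S^{-1}$ satisfies
\[
\ind W\geq1,\qquad \ind(\bP W)=\kappa-\ind W .
\]
We repeat this with $\bP W$ and concatenate the systems. After at most $\kappa$ rounds we have a system with singularities which satisfies \eqref{eqcount}, and whose monodromy matrix $\widehat W$ satisfies $\ind(\bP\widehat W)=0$. Its matrizant satisfies
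\[
\kappa\leq\ind W_t+\ind(\bP W_t)\leq\ind W_t+\ind(W_t^{-1}\widehat W)\leq\kappa .
\]
It remains to treat pairs of index $0$.

\medskip
\noindent{\bf (ii)} Let $\ind\bP=0$. We may assume that $\bP$ is holomorphic and of rank $d$ on $\nC\setminus\nR$. For each of the points $z=\pm\iu$ choose $d$ linear functionals on rows whose common kernel is the row space of $\bP(z)$. Arrange these $2d$ functionals in a periodic sequence $\ell_1,\ell_2,\ldots$, with $\ell_k$ belonging to the point $z_k$. We construct $X_0=I,X_1,X_2,\ldots$ in $\cG$ with
\[
\ind(X_{k-1}^{-1}X_k)=0,\qquad \ind(\bP X_k)=0 .
\]

Given $X_{k-1}$, write $\bP X_{k-1}S=G[Q\ \ I_d]$ as in Lemma~\ref{lnorm}. Decompose each row $y$ as
\[
yX_{k-1}(z_k)S=a\,[Q(z_k)\ \ I_d]+[b\ \ 0].
\]
The map $y\mapsto b$ is onto, and its kernel is the row space of $\bP(z_k)$. So $\ell_k(y)=c\,b\xi$ for some unit vector $\xi$ and some $c>0$.

Let $\omega_t$ be the matrizant from Theorem~\ref{tscalar}(a) for $q=\xi^*Q\xi$. The first row of $\omega_t(z_k)$ is not square integrable at $\infty$. Hence the norm $\nu_t$ of the functional $F\mapsto F_1(z_k)$ on $\cH(\omega_t)$ tends to $\infty$. Lift $\omega_t$ to $\Omega$ by Lemma~\ref{llift}, and set $X_k=X_{k-1}S\Omega S^{-1}$. By \eqref{eqprod} and \eqref{eqker}, $\bigl(yK_{X_k}(z_k,z_k)y^*\bigr)^{1/2}$ is at least the norm of the functional
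\[
F\mapsto a\,(\Theta F)(z_k)+b\xi\,F_1(z_k).
\]
Since $\Theta$ is a contraction, this norm is at least $|\ell_k(y)|\nu_t/c-c_k|y|$, with $c_k$ independent of $t$ and $y$. We choose $t$ such that $\nu_t/c\geq k(1+c_k)$. Then
\begin{equation}\label{eqgrow}
\bigl(yK_{X_k}(z_k,z_k)y^*\bigr)^{1/2}\geq k|\ell_k(y)|+c_k\bigl(k|\ell_k(y)|-|y|\bigr).
\end{equation}

\medskip
\noindent{\bf (iii)} By Potapov's theorem $X_{k-1}^{-1}X_k$ is the monodromy matrix of an integrable Hamiltonian on $[k-1,k]$. Together these form a Hamiltonian on $[0,\infty)$ with matrizant $W_k=X_k$ at the integers. Since $\ind(\bP X_k)=0$, formulas \eqref{eqpair} and \eqref{eqint} show that the rows of $\bP(z)W_t(z)$ are square integrable at $\infty$.

Let $z=\pm\iu$ and let $y$ lie outside the row space of $\bP(z)$. Then $\ell_k(y)$ takes one and the same nonzero value for infinitely many $k$ with $z_k=z$. By \eqref{eqgrow}, $yW_t(z)$ is not square integrable. The number of square integrable solutions is constant on each open half-plane \cite{lm}. So the system is in the limit point case and $\bP$ is its Weyl coefficient.
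\end{proof}

\section{Monodromy matrices and an example}\label{s5}

\begin{proof}[Proof of Theorem~{\rm\ref{tmono}}]
Part (a) is Proposition~\ref{pchain} for the node $\cH(W)$ and $\cV=\nC^2$. We prove (b).

\medskip
\noindent{\bf (i)} Replacing $J$ by $-J$ and $z$ by $-z$ if necessary, we may assume that $J$ has at least two positive eigenvalues. Then there are a neutral $u\neq0$ and a vector $e$ with $e^*Je=1$ and $u^*Je=0$. On $L^2(0,1)$ let
\[
V_0f(s)=\iu\int_s^1f,\qquad g(s)=\sqrt{s(1-s)} .
\]
Note that $g'$ is not square integrable near $0$ or near $1$. Equip $\cK=\nC\oplus L^2(0,1)\oplus\nC$ with the form
\[
[(\alpha,f,\beta),(\alpha',f',\beta')]=\alpha\beta'^*+(f,f')+\beta\alpha'^*,
\]
which has negative index $1$, and define
\[
V(\alpha,f,\beta)=\bigl((f,g),\,V_0f+\beta g,\,0\bigr),\qquad C(\alpha,f,\beta)=\alpha u+(f,1)e .
\]
This is a regular node. The adjoint $V^+$ is given by the formula for $V$ with $V_0^*$ in place of $V_0$.

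\medskip
\noindent{\bf (ii)} We claim that every closed subspace $\cM\neq\{0\}$ which is invariant under $V$ contains the neutral element $x_0=(1,0,0)$. Suppose $x_0\notin\cM$. Then $\cM_0=\cM\cap\{\beta=0\}$ is the graph of a bounded functional on a closed $V_0$-invariant subspace of $L^2(0,1)$. Such a subspace is $L^2(0,a)$ for some $a\in[0,1]$, see \cite{bro}.

If $a>0$, write the functional as $\alpha=(f,h)$. Invariance gives $(f,g)=(V_0f,h)$ for all $f\in L^2(0,a)$. So $g=V_0^*h$ on $(0,a)$, which is impossible. If $a=0$, then $V\cM\subseteq\cM_0=\{0\}$ and $\cM$ contains an element $(\alpha,f,1)$. So $g=-V_0f$, which is impossible too. This proves the claim. By the symmetry $s\mapsto1-s$ it also holds for $V^+$.

Since $Cx_0\neq0$, the claim implies that the node is observable. Its characteristic function $W$ therefore has index $1$. It is not a polynomial, because $\cH(W)$ is infinite dimensional.

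\medskip
\noindent{\bf (iii)} Let $W=W'W''$ with $\ind W'+\ind W''=1$. By (N2) there is a node on $\cH(W')\oplus\cH(W'')$ with characteristic function $W$. By Lemma~\ref{lsplit} and (N1) it is the orthogonal sum of a copy of $\cK$ and a space on which $V$ and $V^+$ vanish. Thus the ranges of $V$ and $V^+$ lie in $\cK$.

If $\ind W'=0$, then $\cH(W')\cap\cK$ is a closed $V$-invariant subspace of $\cK$ on which the form is positive definite. It cannot contain $x_0$, so by (ii) it is trivial. Hence $V$ vanishes on $\cH(W')$, and $W'$ has degree at most one. If $\ind W''=0$, the same argument applies to $V^+$ and $\cH(W'')$.

\medskip
\noindent{\bf (iv)} Suppose $W$ were the monodromy matrix of a system as in (a). The index of $W_t$ cannot increase on an interval free of singular points. So there is a singular point $\sigma$ such that $\ind W_t=0$ just to the left and $\ind W_t=1$ just to the right of $\sigma$. By (iii), $W_t$ has degree at most one on the left, and $W_t^{-1}W$ has degree at most one on the right. Let $U_\pm=\lim_{t\to\sigma\pm}W_tP_t$. Then $U_-$ and $U_+^{-1}W$ are polynomials, and $U_-^{-1}U_+$ is the interface polynomial. Hence $W$ is a polynomial, a contradiction.
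\end{proof}

We close by computing the order for the Hamiltonians of Bessel type.

\begin{example}
Let $d=1$ and $H(t)=\diag(t^{\alpha},t^{-\alpha})$ on $(0,1]$, where $\alpha>0$ is not an odd integer. The system has two solutions which are power series in $z$ with monomial coefficients in $t$. The one starting with $[1\ \ 0]$ has only square integrable coefficients. The $k$-th coefficient $y_k$ of the one starting with $[0\ \ 1]$ is a nonzero multiple of $[0\ \ t^k]$ for even $k$, and of $[t^{k-\alpha}\ \ 0]$ for odd $k$. In both cases $y_kHy_k^*$ is a positive multiple of $t^{2k-\alpha}$. So the order of $H$ at $0$ is $\lfloor(\alpha+1)/2\rfloor$. By \eqref{eqmin} this is the least number of negative squares with which the system can be continued through $0$. \hfill$\square$
\end{example}

\end{document}
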